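\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Lo}{L^{\circ}}
\newcommand{\coneg}{{\sim}}

\begin{document}

\title{Phantom Propositions and the Image of Daseinisation\\ in Topos Quantum Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Daseinisation embeds a complete orthomodular lattice $L$ into a bi-Heyting algebra of subobjects of its spectral presheaf. Kitajima proved that, if $L$ has more than four elements, this embedding preserves neither meets nor the Heyting negation, and misses some subobjects, called phantom propositions. We determine which subobjects are missed. A single first-order formula in the order relation, the same for every $L$, defines the image of daseinisation. It follows that the bare lattice of subobjects determines $L$ up to isomorphism. For von Neumann algebras without a summand of type $I_2$, the isomorphisms of these lattices correspond exactly to Jordan $*$-isomorphisms. We also find the exact arguments at which the meet, the two implications and the two negations produce a phantom, and we express every phantom in terms of daseinised propositions. In particular, the co-Heyting negation is preserved precisely at central elements, which corrects two conditions in Kitajima's theorem.
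\end{abstract}

\section{Introduction}
\label{sec-intro}

In the quantum logic of Birkhoff and von Neumann \cite{BvN}, the propositions about a system form an orthomodular lattice $L$, which need not be distributive. Topos quantum theory uses instead a distributive lattice $\HH(L)$, made of subobjects of the spectral presheaf. This lattice has a Heyting negation $\neg$ and a co-Heyting negation $\coneg$ \cite{DI,Doring16,CD}. The two logics are connected by the daseinisation $\delta : L \to \HH(L)$ of D\"oring and Isham \cite{DI}, which is injective and preserves joins.

Eva \cite[Section 4.2]{Eva17} observed that $\HH(L)$ contains elements outside the image of $\delta$. He called them phantom propositions and questioned their physical meaning. Kitajima \cite{Kitajima} showed that they are almost always present: $\delta$ is surjective if and only if it preserves meets, if and only if it preserves $\neg$, if and only if $L$ has four elements. His theorem does not say which elements are phantoms, or whether they can be told apart from the others inside $\HH(L)$.

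The known ways of recovering $L$ use more than the lattice $\HH(L)$. Cannon and D\"oring recover it from the presheaf together with its base category \cite[Theorem 3.18]{CD}, and also as a quotient of $\HH(L)$ defined by the upper adjoint of $\delta$ \cite[Theorem 4.19]{CD}. Eva \cite{Eva15} used $\delta$ to put a third negation on $\HH(L)$; see also \cite{DEO}. Recently Engel and Kostecki \cite{EK} recovered $L$, for any complete ortholattice, from $\HH(L)$ equipped with this extra operation. They ask how much of the spectral presheaf is captured by the enriched algebra.

We show that, for orthomodular lattices, no extra structure is needed, and we sharpen each part of Kitajima's theorem.
\begin{enumerate}
\item The image of $\delta$ is defined in the ordered set $\HH(L)$ by one first-order formula, which does not depend on $L$ (Theorem \ref{thm-definable}). Hence the order of $\HH(L)$ alone determines $L$ as an orthomodular lattice. We also find all isomorphisms between such ordered sets (Theorem \ref{thm-iso}). These are our main results.
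\item For the meet, both implications and both negations, we give a necessary and sufficient condition on the arguments for the result to be a phantom (Theorem \ref{thm-local}). We extend Kitajima's equivalence from $\wedge$ and $\neg$ to every intuitionistic formula that is not classically a disjunction of variables or a tautology (Theorem \ref{thm-formulas}).
\item Every phantom is an explicit compound of daseinised propositions (Theorem \ref{thm-generation}).
\end{enumerate}
The arXiv version of \cite{Kitajima} also lists the preservation of $\coneg$ as equivalent to $L$ having four elements. We show that it is in fact equivalent to $L$ being Boolean (Corollary \ref{cor-boolean}).

The paper is arranged as follows. Section \ref{sec-prelim} collects facts about orthomodular lattices. Section \ref{sec-dasein} introduces $\HH(L)$ and $\delta$ in a form that covers the usual choices of contexts, and Section \ref{sec-atoms} describes the atoms and regular elements of $\HH(L)$. Section \ref{sec-negations} treats the connectives. The main results are proved in Section \ref{sec-image}.

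\section{Preliminaries}
\label{sec-prelim}

Throughout, $L$ is a complete orthomodular lattice with more than two elements, and $\Lo := L \setminus \{0,1\}$. We write $a \perp b$ for $a \leq b^{\perp}$. The element $a$ \emph{commutes} with $b$ if $a = (a \wedge b) \vee (a \wedge b^{\perp})$, and it is \emph{central} if it commutes with every element. The lattice $L$ is Boolean if and only if all its elements are central. We use the following standard facts, often without comment.

\begin{proposition} \cite[Chapter 1]{Kalmbach}
\label{prop-oml}
\begin{enumerate}
\item If $a<b$, then $b = a \vee (b \wedge a^{\perp})$, so $b \wedge a^{\perp} \neq 0$. If $a \perp c$, then $(a \vee c) \wedge a^{\perp} = c$.
\item Commutation is symmetric. Comparable elements commute, and so do orthogonal elements. Pairwise commuting elements generate a Boolean subalgebra.
\item The set of elements commuting with $m$ is closed under $\perp$ and under arbitrary joins and meets. If $m$ commutes with every $a_i$, then $m \wedge \bigvee_i a_i = \bigvee_i (m \wedge a_i)$.
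\end{enumerate}
\end{proposition}

For $x \in L$ put
\begin{equation}
U(x) := \{ u \in \Lo \mid x \leq u \}.
\end{equation}
Then $U(0) = \Lo$, $U(1) = \emptyset$, $\bigwedge U(x) = x$, and $U(x) \cap U(y) = U(x \vee y)$.

\begin{lemma}
\label{lem-cover}
If $x, y \neq 0$ and $U(x) \cup U(y) = \Lo$, then $L$ has four elements.
\end{lemma}

\begin{proof}
Let $u \in \Lo$. The elements $u$ and $u^{\perp}$ have no common nonzero lower bound. After interchanging them if necessary, we therefore have $x \leq u$ and $y \leq u^{\perp}$. If $x<u$, then $u \wedge x^{\perp}$ lies in $\Lo$ and is orthogonal to both $x$ and $y$. It is then above neither of them, contrary to the hypothesis. So $u = x$, and $L = \{0,x,x^{\perp},1\}$.
\end{proof}

The hypothesis of the next lemma is a form of the relation $\nabla$ studied in \cite{MM}.

\begin{lemma}
\label{lem-separation}
Let $w,y \in L$, and suppose that $w \leq z$ whenever $y \vee z = 1$. For every Boolean subalgebra $B$ of $L$ there is an $n \in L$ that commutes with all elements of $B$ and satisfies $w \leq n \leq y^{\perp}$.
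\end{lemma}

\begin{proof}
Let $F$ be a finite subalgebra of $B$ with atoms $a_1, \dots, a_k$. The elements $a_i$ and $a_j \wedge y^{\perp}$ commute pairwise. In the Boolean algebra that they generate,
\begin{equation}
n_F := \bigvee_{i} (a_i \wedge y^{\perp}) = \bigwedge_{i} \left( a_i^{\perp} \vee (a_i \wedge y^{\perp}) \right).
\end{equation}
In particular $n_F$ commutes with every element of $F$. Since $a_i \wedge y^{\perp} = (y \vee a_i^{\perp})^{\perp}$, each term of the meet has join $1$ with $y$. Thus $w \leq n_F \leq y^{\perp}$.

If $F \subseteq G$, every atom of $G$ is below an atom of $F$, so $n_G \leq n_F$. Put $n := \bigwedge_F n_F$. For $b \in B$, this is also the meet over those $F$ that contain $b$. Hence $n$ commutes with $b$.
\end{proof}

\section{Spectral presheaves and daseinisation}
\label{sec-dasein}

\begin{definition}
A \emph{context} is a Boolean subalgebra $B \neq \{0,1\}$ of $L$ that is closed under arbitrary joins and meets of $L$. A \emph{system of contexts} is a set $\BB$ of contexts that contains all those with four or eight elements. The three \emph{standard} systems consist of all contexts, of all atomic contexts, and of all finite contexts, respectively.
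\end{definition}

The first standard system corresponds to the setting of \cite{DI,Doring16,CD}, and the second to that of \cite{Kitajima}. The smallest system corresponds to that of Harding and Heunen \cite{HH}. We exclude the algebra $\{0,1\}$, as is done explicitly in \cite{Doring16} and implicitly in the proofs of \cite{Kitajima}. For $u \in \Lo$ we write $B_u := \{0,u,u^{\perp},1\}$.

If $m$ commutes with all elements of a context $B$, put
\begin{equation}
B[m] := \{ (b \wedge m) \vee (c \wedge m^{\perp}) \mid b,c \in B \}.
\end{equation}
By Proposition \ref{prop-oml}, this is a context containing $B$ and $m$. It is finite if $B$ is finite. It is atomic if $B$ is atomic, its atoms being the nonzero elements $a \wedge m$ and $a \wedge m^{\perp}$ with $a$ an atom of $B$. So each standard system is closed under passing from $B$ to $B[m]$.

From now on a system $\BB$ is fixed. It is arbitrary unless we say that it is standard.

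\begin{definition}
$\HH = \HH(L)$ is the set of families $S = (S_B)_{B \in \BB}$ such that $S_B \in B$ and
\begin{equation}
B' \subseteq B \quad \Longrightarrow \quad S_B \leq S_{B'}.
\end{equation}
It is ordered componentwise.
\end{definition}

The spectral presheaf assigns to $B$ its Stone space, and to an inclusion the restriction map. Identifying the elements of $B$ with clopen sets identifies $\HH$ with the lattice of clopen subobjects of this presheaf \cite[Section 4]{Doring16}. For atomic contexts, $B$ is also the power set of its set of completely additive two-valued homomorphisms. Then $\HH$ is the lattice $\mathrm{Subca}\underline{\Sigma}$ of \cite{Kitajima}.

Joins and meets in $\HH$ are computed componentwise. Hence finite meets distribute over arbitrary joins, and dually, so $\HH$ is a complete bi-Heyting algebra. Its implications and negations are given by
\begin{equation}
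\begin{split}
V \leq (S \Rightarrow T) &\iff V \wedge S \leq T, \qquad \neg S := (S \Rightarrow 0), \\
(S \Leftarrow T) \leq V &\iff S \leq T \vee V, \qquad \coneg T := (1 \Leftarrow T).
\end{split}
\end{equation}

\begin{definition}
\emph{Daseinisation} is the map $\delta : L \to \HH$ given by
\begin{equation}
\delta(x)_B := \bigwedge \{ b \in B \mid x \leq b \}.
\end{equation}
Its image is denoted by $\DD$. The elements of $\HH \setminus \DD$ are called \emph{phantoms}.
\end{definition}

Put $\varepsilon(S) := \bigwedge_{B \in \BB} S_B$. Then $\delta(x) \leq S$ if and only if $x \leq \varepsilon(S)$. Also $\varepsilon(\delta(x)) = x$, because $x$ belongs to some context in $\BB$. Thus $\delta$ is an order embedding that preserves arbitrary joins, and $\varepsilon$ is its upper adjoint, as in \cite{CD}.

\section{Atoms and regular elements}
\label{sec-atoms}

An element $S \in \HH$ is \emph{regular} if $\neg\neg S = S$. D\"oring \cite[Section 6]{Doring16} described $\neg$ and the regular elements by means of minimal contexts, and showed that daseinised projections are regular. We need the following version of his description.

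\begin{definition}
For $u \in \Lo$, let $p_u \in \HH$ have the component $u^{\perp}$ at $B_u$ and $0$ at every other context. For $S \in \HH$ and $A \subseteq \Lo$, define $Z(S) \subseteq \Lo$ and $R(A) \in \HH$ by
\begin{equation}
\begin{split}
Z(S) &:= \{ u \in \Lo \mid p_u \not\leq S \} = \{ u \in \Lo \mid S_{B_u} \leq u \}, \\
R(A)_B &:= \bigwedge (A \cap B).
\end{split}
\end{equation}
\end{definition}

\begin{proposition}
\label{prop-regular}
\begin{enumerate}
\item $S \leq R(A)$ if and only if $A \subseteq Z(S)$. Moreover $Z(R(A)) = A$.
\item The map $u \mapsto p_u$ is a bijection from $\Lo$ onto the set of atoms of $\HH$.
\item $Z(\bigvee_i S_i) = \bigcap_i Z(S_i)$, $Z(\bigwedge_i S_i) = \bigcup_i Z(S_i)$, and $Z(S \Rightarrow T) = Z(T) \setminus Z(S)$.
\item $\bigwedge_i R(A_i) = R(\bigcup_i A_i)$ and $(S \Rightarrow R(A)) = R(A \setminus Z(S))$.
\item $\neg S = R(\Lo \setminus Z(S))$ and $\neg\neg S = R(Z(S))$. The regular elements are exactly the elements $R(A)$.
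\item $\delta(x) = R(U(x))$ for every $x \in L$.
\end{enumerate}
\end{proposition}

\begin{proof}
\begin{enumerate}
\item If $A \subseteq Z(S)$ and $u \in A \cap B$, then $S_B \leq S_{B_u} \leq u$. So $S \leq R(A)$. Conversely, if $S \leq R(A)$ and $u \in A$, then $S_{B_u} \leq R(A)_{B_u} \leq u$. In particular $A \subseteq Z(R(A))$. If $u \notin A$, then $R(A)_{B_u}$ is $u^{\perp}$ or $1$, so $u \notin Z(R(A))$.
\item The $p_u$ are clearly distinct atoms. Every context contains a pair $u,u^{\perp} \in \Lo$, so $R(\Lo) = 0$. By part 1, an element that lies above no $p_u$ is $0$.
\item The first two equalities follow from the two descriptions of $Z$. Since $p_u$ is an atom, $p_u \wedge S \leq T$ fails exactly when $p_u \leq S$ and $p_u \not\leq T$. This gives the third.
\item The first equality holds in each component. By parts 1 and 3, $V \wedge S \leq R(A)$ is equivalent to $A \subseteq Z(V) \cup Z(S)$, and hence to $V \leq R(A \setminus Z(S))$.
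\item Take $A = \Lo$ in part 4, and use $Z(R(A)) = A$.
\item For $x = 0$ both sides are $0$. Otherwise $\{ b \in B \mid x \leq b \} = (U(x) \cap B) \cup \{1\}$. \qedhere
\end{enumerate}
\end{proof}

\section{Negations and meets}
\label{sec-negations}

We first decide, argument by argument, when a connective leads out of $\DD$.

\begin{theorem}
\label{thm-local}
Let $L$ have more than four elements, and let $x,y \in L$. In parts 4 and 5, let $\BB$ be standard.
\begin{enumerate}
\item $\delta(x) \wedge \delta(y) \in \DD$ if and only if $x \leq y$ or $y \leq x$.
\item $(\delta(x) \Rightarrow \delta(y)) \in \DD$ if and only if $x \leq y$ or $x \vee y = 1$. The value is then $\delta(1)$ or $\delta(y)$, respectively.
\item $\neg\delta(x) \in \DD$ if and only if $x \in \{0,1\}$.
\item $(\delta(x) \Leftarrow \delta(y)) \in \DD$ if and only if there is a least $w \in L$ with $x \leq y \vee w$. The value is then $\delta(x \wedge y^{\perp})$.
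\item $\coneg\delta(y) \in \DD$ if and only if $y$ is central. The value is then $\delta(y^{\perp})$.
\end{enumerate}
\end{theorem}

\begin{proof}
\begin{enumerate}
\item Sufficiency is clear. For necessity we may assume $x,y \in \Lo$. If $\delta(x) \wedge \delta(y) = \delta(w)$, then $U(x) \cup U(y) = U(w)$ by Proposition \ref{prop-regular}. Hence $w \leq x$ and $w \leq y$, and $w \neq 0$ by Lemma \ref{lem-cover}. So $w \in U(w)$, which gives $x \leq w \leq y$ or $y \leq w \leq x$.

\item By Proposition \ref{prop-regular}, the implication equals $R(U(y) \setminus U(x))$. This is $\delta(1)$ if $x \leq y$, and $\delta(y)$ if $x \vee y = 1$.

Conversely, suppose that $U(y) \setminus U(x) = U(w)$ and $x \not\leq y$. Then $x \neq 0$ and $y \neq 1$. If $y \neq 0$, then $y \in U(w)$, so $w \leq y$. If $y = 0$, then $U(x) \cup U(w) = \Lo$, so $w = 0$ by Lemma \ref{lem-cover}. In both cases $U(y) \subseteq U(w)$, and therefore $U(x \vee y) = U(x) \cap U(y) = \emptyset$. Thus $x \vee y = 1$.

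\item This is the case $y=0$ of part 2.

\item Suppose that $(\delta(x) \Leftarrow \delta(y)) = \delta(w)$. For any $v \in L$,
\begin{equation}
w \leq v \iff \delta(x) \leq \delta(y) \vee \delta(v) \iff x \leq y \vee v.
\end{equation}
So $w$ is the least element with $x \leq y \vee w$.

Conversely, let such a least $w$ exist. Then $w \leq x$, and $w \leq z$ whenever $y \vee z = 1$. In particular $w \leq y^{\perp}$, and
\begin{equation}
w \leq x \wedge y^{\perp} \leq (y \vee w) \wedge y^{\perp} = w.
\end{equation}
Thus $w = x \wedge y^{\perp}$. We have $\delta(x) \leq \delta(y) \vee \delta(w)$, so it remains to show that $\delta(x) \leq \delta(y) \vee S$ implies $\delta(w) \leq S$.

Fix $B \in \BB$, take $n$ from Lemma \ref{lem-separation}, and put $C := B[n] \in \BB$. Since $y \leq n^{\perp} \in C$, we get $w \leq x \leq \delta(x)_C \leq n^{\perp} \vee S_C$. Also $w \leq n$. As $C$ is Boolean,
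\begin{equation}
w \leq n \wedge (n^{\perp} \vee S_C) \leq S_C \leq S_B.
\end{equation}
Hence $w \leq \varepsilon(S)$, that is, $\delta(w) \leq S$.

\item Apply part 4 with $x=1$. If $y$ is central and $y \vee z = 1$, then $y^{\perp} = y^{\perp} \wedge (y \vee z) = y^{\perp} \wedge z$. So $y^{\perp}$ is the least $w$ with $y \vee w = 1$. Conversely, if a least such $w$ exists, it equals $y^{\perp}$ by part 4. Lemma \ref{lem-separation} then forces $n = y^{\perp}$ for every $B$, so $y$ is central. \qedhere
\end{enumerate}
\end{proof}

\begin{corollary}
\label{cor-boolean}
For a standard system, the following conditions are equivalent:
\begin{enumerate}
\item $\coneg\delta(x) = \delta(x^{\perp})$ for all $x \in L$,
\item $\DD$ is closed under $\coneg$,
\item $\DD$ is closed under $\Leftarrow$,
\item $L$ is a Boolean algebra.
\end{enumerate}
\end{corollary}

\begin{proof}
If $L$ has four elements, then $\delta$ is an isomorphism and all conditions hold. Otherwise, $1 \Leftrightarrow 2 \Leftrightarrow 4$ by part 5 of Theorem \ref{thm-local}. The implication $3 \Rightarrow 2$ is trivial. Finally $4 \Rightarrow 3$ by part 4 of the theorem, since in a Boolean algebra $x \wedge y^{\perp}$ is the least $w$ with $x \leq y \vee w$.
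\end{proof}

Conditions 1 and 2 are conditions 2 and 5 of the main theorem of \cite[Section 7]{Kitajima}, where they are said to force $|L|=4$. The argument there computes $\coneg S$ as the componentwise complement of $S$, which is in general not a subobject. The eight-element Boolean algebra is a direct counterexample. There $L$ is itself a context, so $\delta(x) \vee S = 1$ gives $x^{\perp} \leq S_L \leq S_B$ for all $B$. Hence $\coneg\delta(x) = \delta(x^{\perp})$.

The other conditions of that theorem are correct, and they extend to general intuitionistic formulas. Call a formula built from variables with $0,1,\wedge,\vee,\Rightarrow$ \emph{disjunctive} if it is classically equivalent to $1$ or to a possibly empty disjunction of variables. The case distinction on truth functions below is an elementary part of Post's classification \cite{Post}.

\begin{theorem}
\label{thm-formulas}
Let $t(X_1,\dots,X_k)$ be any formula that is not disjunctive. The following conditions are equivalent:
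\begin{enumerate}
\item $t(\delta(x_1),\dots,\delta(x_k)) \in \DD$ for all $x_1,\dots,x_k \in L$,
\item $\DD = \HH$,
\item there is some surjective map from $L$ onto $\HH$,
\item $L$ has four elements.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $4 \Rightarrow 2$, $2 \Rightarrow 1$ and $2 \Rightarrow 3$ are clear.
\begin{description}
\item[$3 \Longrightarrow 4$] The map $R$ is injective, so $2^{|\Lo|} \leq |\HH| \leq |\Lo| + 2$. This is impossible for any cardinal $|\Lo| \geq 3$.

\item[$1 \Longrightarrow 4$] Let $g$ be the classical truth function of $t$. We claim that $g$ becomes negation or binary conjunction when its other arguments are given suitable constant values. If $g$ is not monotone, then raising one argument in some assignment lowers the value, and we obtain negation. If $g$ is monotone, then, as $t$ is not disjunctive, some minimal satisfying assignment makes at least two variables true. Leave two of these free and fix the rest as in that assignment. By minimality we obtain conjunction.

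Choose $x \in \Lo$. In $t$, substitute $\delta(0)$ and $\delta(1)$ for the constant values. Substitute $\delta(x)$ for the free variable in the first case, and $\delta(x), \delta(x^{\perp})$ for the two free variables in the second. Call the result $S$, and let $T$ be $\neg\delta(x)$ or $\delta(x) \wedge \delta(x^{\perp})$, respectively.

By part 3 of Proposition \ref{prop-regular}, for each $u \in \Lo$ the truth value of $p_u \leq V$ is a Heyting homomorphism in $V \in \HH$. Hence $Z(S) = Z(T)$. By condition 1, $S$ lies in $\DD$ and so is regular. Since $T$ is regular too, $T = S \in \DD$. By Theorem \ref{thm-local}, this is impossible if $|L|>4$. \qedhere
\end{description}
\end{proof}

The proof shows that there are at least $2^{n-2}-n$ phantoms if $|L| = n$ is finite, and at least $2^{|L|}$ if $L$ is infinite. Nevertheless, all of them are built from $\DD$.

\begin{theorem}
\label{thm-generation}
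The closure of $\DD$ under $\neg$ and arbitrary meets is the set of all regular elements. Its closure under $\neg$, arbitrary meets and arbitrary joins is $\HH$. Explicitly, for $u \in \Lo$ put
\begin{equation}
r_u := \neg \Bigl( \neg\delta(u) \wedge \bigwedge_{v > u} \delta(v) \Bigr).
\end{equation}
Then $R(A) = \bigwedge_{u \in A} r_u$ for every $A \subseteq \Lo$, and every $S \in \HH$ satisfies
\begin{equation}
\label{eq-normal}
S = \bigwedge_{B \in \BB} \Bigl( \delta(S_B) \vee \bigvee_{u \in B \cap \Lo} (r_u \wedge r_{u^{\perp}}) \Bigr).
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{prop-regular},
\begin{equation}
Z\Bigl( \neg\delta(u) \wedge \bigwedge_{v > u} \delta(v) \Bigr) = (\Lo \setminus U(u)) \cup (U(u) \setminus \{u\}) = \Lo \setminus \{u\}.
\end{equation}
Hence $r_u = R(\{u\})$ and $R(A) = \bigwedge_{u \in A} r_u$. The regular elements include $\DD$ and are closed under $\neg$ and meets, so the first assertion follows.

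The component of $r_u \wedge r_{u^{\perp}} = R(\{u,u^{\perp}\})$ at a context $C$ is $0$ if $u \in C$, and $1$ otherwise. So the term indexed by $B$ in (\ref{eq-normal}) has the component $\delta(S_B)_C = S_B$ at $C$ if $B \subseteq C$, and $1$ otherwise. The right side of (\ref{eq-normal}) therefore has the component $\bigwedge_{B \subseteq C} S_B = S_C$.
\end{proof}

\section{The image of daseinisation}
\label{sec-image}

We now locate $\DD$ using only the order of $\HH$. Since $\delta(x) = R(U(x))$, the task is to recover the order of $\Lo$ from the atoms $p_u$, which are pairwise incomparable in $\HH$.

We use a geometry of points and lines. Harding, Heunen, Lindenhovius and Navara \cite{HHLN} introduced such a geometry to recover an orthoalgebra from its poset of Boolean subalgebras; see also \cite{HN}. Their points are the contexts $B_u$, that is, the pairs $\{u,u^{\perp}\}$. In the lattice $\HH$, neither the contexts nor the pairing of $p_u$ with $p_{u^{\perp}}$ is given. So we work with a different geometry, whose points are the individual elements of $\Lo$.

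\begin{definition}
A \emph{line} is a subset of $\Lo$ of the form $\{a,b,a \vee b\}$ with $a \perp b$. Its greatest element $a \vee b$ is called its \emph{top}. We write $u \asymp v$ if $u$ and $v$ are distinct elements of a common line.
\end{definition}

\begin{lemma}
\label{lem-collinear}
For $u,v \in \Lo$, we have $u \asymp v$ if and only if $u<v$, $v<u$, or $u<v^{\perp}$. The line through $u$ and $v$ is then unique. Its third point is $v \wedge u^{\perp}$, $u \wedge v^{\perp}$, or $u \vee v$, respectively.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be distinct points of a line. If $v$ is its top, then $u<v$ and the third point is $v \wedge u^{\perp}$. The case where $u$ is the top is symmetric. Otherwise $u \perp v$, and the third point is $u \vee v \neq 1$, so $u < v^{\perp}$. The three cases exclude each other, since nonzero comparable elements are not orthogonal.

Conversely, if $u<v$, then $v \wedge u^{\perp} \neq 0$, so $\{u, v \wedge u^{\perp}, v\}$ is a line. If $u<v^{\perp}$, then $(u \vee v)^{\perp} = v^{\perp} \wedge u^{\perp} \neq 0$, so $\{u,v,u \vee v\}$ is a line.
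\end{proof}

The lines are detected by the failure of the double negation law.

\begin{lemma}
\label{lem-lines}
Three distinct elements $u,v,w \in \Lo$ form a line if and only if $p_u \vee p_v \vee p_w$ is not regular.
\end{lemma}

\begin{proof}
Put $J := \{u,v,w\}$ and $S := p_u \vee p_v \vee p_w$. Then $\neg\neg S = R(\Lo \setminus J)$, and its component at $B$ is
\begin{equation}
m_B := \bigwedge \{ b \in B \cap \Lo \mid b \notin J \}.
\end{equation}
The elements $S$ and $\neg\neg S$ lie above the same atoms, so they agree at all four-element contexts. At all other contexts $S_B = 0$. Hence $S$ is not regular if and only if $m_B \neq 0$ for some $B \in \BB$ with more than four elements.

Let $B$ be such a context. Since $m_B \neq 0$, every pair $\{b,b^{\perp}\} \subseteq B \cap \Lo$ meets $J$. There are thus at most three such pairs, and $B$ has eight elements. Name its atoms $a,b,c$ so that $c \leq m_B$. None of $a$, $b$, $a \vee b$ is above $c$, so all three belong to $J$. Therefore $J$ is a line.

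Conversely, let $J = \{a,b,a \vee b\}$ be a line, and put $c := (a \vee b)^{\perp}$. Then $a,b,c$ are the atoms of an eight-element context $B$, which belongs to $\BB$. We have $m_B = c \wedge a^{\perp} \wedge b^{\perp} = c \neq 0$.
\end{proof}

Lemma \ref{lem-lines} gives the lines only as unordered triples. The next lemma shows that the incidence structure already determines their tops.

\begin{lemma}
\label{lem-top}
Let $\{x,y,z\}$ be a line. Then $z$ is its top if and only if there are $w,s,t \in \Lo$ such that
\begin{equation}
\label{eq-top}
\{w,x,s\} \text{ and } \{w,y,t\} \text{ are lines}, \qquad w \not\asymp z, \qquad s \not\asymp t.
\end{equation}
\end{lemma}

\begin{proof}
We use Lemma \ref{lem-collinear} throughout.

Suppose that $z$ is the top, so that $x \perp y$ and $z = x \vee y$. Put $w := z^{\perp}$, $s := y^{\perp}$ and $t := x^{\perp}$. The elements $w,x,y$ are nonzero and pairwise orthogonal, with join $1$. So $w \vee x = s$ and $w \vee y = t$, and the two sets in (\ref{eq-top}) are lines. The elements $w$ and $z$ are incomparable and $w \not< z^{\perp}$, so $w \not\asymp z$. The elements $s$ and $t$ are incomparable because $x$ and $y$ are. They are not orthogonal because both lie above $w \neq 0$. So $s \not\asymp t$.

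Now suppose that $z$ is not the top and that $w,s,t$ satisfy (\ref{eq-top}). By symmetry we may assume that $y$ is the top, so that $x \perp z$ and $y = x \vee z$. We have $w \asymp y$. If $y<w$, then $z<w$. If $w<y^{\perp}$, then $w<z^{\perp}$. Both contradict $w \not\asymp z$, so $w<y$. We also have $w \asymp x$, which leaves three cases.
\begin{enumerate}
\item[a.] If $w<x$, then $w<z^{\perp}$. This contradicts $w \not\asymp z$.
\item[b.] If $w<x^{\perp}$, then $w \leq y \wedge x^{\perp} = z$. Since $w \not\asymp z$, we get $w = z$. Then $s = y$ and $t = x$, which contradicts $s \not\asymp t$.
\item[c.] If $x<w$, then $s = w \wedge x^{\perp}$ and $t = y \wedge w^{\perp}$. Hence $s < w \leq t^{\perp}$, which again contradicts $s \not\asymp t$. \qedhere
\end{enumerate}
\end{proof}

An element $u \in \Lo$ is called \emph{isolated} if it is both an atom and a coatom of $L$. In that case $u^{\perp}$ is isolated too. The projection lattice of a Hilbert space of dimension at least three has no isolated elements.

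\begin{theorem}
\label{thm-definable}
There are first-order formulas $\varphi(S)$ and $\nu(S,T)$, without parameters and with $\leq$ as their only nonlogical symbol, such that the following hold in $\HH(L)$ for every complete orthomodular lattice $L \neq \{0,1\}$ and every system of contexts:
\begin{enumerate}
\item $\varphi(S)$ holds if and only if $S = \delta(x)$ for some $x \in L$,
\item $\nu(S,T)$ holds if and only if $S = \delta(x)$ and $T = \delta(x^{\perp})$ for some $x \in L$ that is not isolated.
\end{enumerate}
\end{theorem}

\begin{proof}
The constants $0$ and $1$, the set of atoms, and the operations $\vee$, $\wedge$, $\neg$ are first-order definable from $\leq$. Let lower-case variables range over the atoms of $\HH$, and define
\begin{align*}
\mathrm{Line}(p,q,r) :\Longleftrightarrow{}& p,q,r \text{ are distinct and } \neg\neg(p \vee q \vee r) \neq p \vee q \vee r, \\
\mathrm{Col}(p,q) :\Longleftrightarrow{}& \mathrm{Line}(p,q,r) \text{ for some } r, \\
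\mathrm{Top}(p,q,r) :\Longleftrightarrow{}& \mathrm{Line}(p,q,r), \text{ and there are } w,s,t \text{ such that} \\
& \mathrm{Line}(w,p,s) \text{ and } \mathrm{Line}(w,q,t) \text{ hold} \\
& \text{while } \mathrm{Col}(w,r) \text{ and } \mathrm{Col}(s,t) \text{ fail}, \\
p \sqsubseteq r :\Longleftrightarrow{}& p = r, \text{ or } \mathrm{Top}(p,q,r) \text{ for some } q.
\end{align*}
By Lemmas \ref{lem-lines} and \ref{lem-top}, $\mathrm{Top}(p_x,p_y,p_z)$ holds if and only if $\{x,y,z\}$ is a line with top $z$. By Lemma \ref{lem-collinear}, it follows that for $u,v \in \Lo$,
\begin{align}
p_u \sqsubseteq p_v &\iff u \leq v, \label{eq-order} \\
\mathrm{Top}(p_u,p_v,r) \text{ for some } r &\iff v < u^{\perp}. \label{eq-orth}
\end{align}
\begin{enumerate}
\item For an atom $p$, let $d(p)$ be the greatest element of $\HH$ that lies above no atom $r$ with $p \sqsubseteq r$. By (\ref{eq-order}), $d(p_u)$ is the greatest $S$ with $U(u) \subseteq Z(S)$. By Proposition \ref{prop-regular}, this element exists and equals $R(U(u)) = \delta(u)$. So we may take for $\varphi(S)$ the formula
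\begin{equation}
S = 0, \ \text{ or } \ S = 1, \ \text{ or } \ S = d(p) \text{ for some atom } p.
\end{equation}

\item Identify $L$ with the definable ordered subset $\DD$. By (\ref{eq-orth}) and the definability of $d$, the set $O(u) := \{ v \in \Lo \mid v < u^{\perp} \}$ is definable uniformly from $u \in \Lo$. It is nonempty exactly when $u$ is not a coatom. If $v \in O(u)$, then also $u^{\perp} \wedge v^{\perp} \in O(u)$, and these two elements have join $u^{\perp}$. So $\bigvee O(u) = u^{\perp}$ whenever $O(u) \neq \emptyset$.

Let $\nu(u,v)$ say that either $\{u,v\} = \{0,1\}$, or $u,v \in \Lo$ and at least one of $v = \bigvee O(u)$ and $u = \bigvee O(v)$ holds. This is first-order. For $u,v \in \Lo$ it holds exactly when $v = u^{\perp}$ and at least one of $u,u^{\perp}$ is not a coatom. The last condition means that $u$ is not isolated. \qedhere
\end{enumerate}
\end{proof}

The element $\delta(\varepsilon(S))$ is the greatest member of $\DD$ below $S$, so the map $\delta \circ \varepsilon$ is definable from the order. If $L$ has no isolated elements, the same is therefore true of the third negation $S \mapsto \delta(\varepsilon(S)^{\perp})$ of \cite{Eva15,DEO,EK}.

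\begin{theorem}
\label{thm-iso}
Let $L$ and $M$ be complete orthomodular lattices with more than two elements, each with a system of contexts.
\begin{enumerate}
\item For every order isomorphism $\Phi : \HH(L) \to \HH(M)$ there is a unique map $f : L \to M$ with $\Phi \circ \delta = \delta \circ f$. This map is an order isomorphism, it satisfies $f(x^{\perp}) = f(x)^{\perp}$ for all $x$ that are not isolated, and it determines $\Phi$.
\item If $\HH(L)$ and $\HH(M)$ are isomorphic as ordered sets, then $L$ and $M$ are isomorphic as orthomodular lattices.
\item If the two systems are standard and of the same kind, then every order isomorphism $f : L \to M$ that preserves the orthocomplements of non-isolated elements arises from some $\Phi$.
\end{enumerate}
In particular, for a standard system and a lattice $L$ without isolated elements, the automorphism groups of the ordered set $\HH(L)$ and of the orthomodular lattice $L$ are isomorphic.
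\end{theorem}

\begin{proof}
\begin{enumerate}
\item The map $\Phi$ preserves $\varphi$, so it maps $\delta(L)$ onto $\delta(M)$. Since $\delta$ is an order embedding, $f$ exists, is unique, and is an order isomorphism. The assertion about $\perp$ holds because $\Phi$ preserves $\nu$. Finally, $\Phi$ preserves $\neg$ and all meets and joins. By Theorem \ref{thm-generation}, it is determined by its restriction to $\delta(L)$.

\item Let $I_L$ and $I_M$ be the sets of isolated elements. Both are disjoint unions of pairs $\{u,u^{\perp}\}$. The map $f$ of part 1 restricts to a bijection $I_L \to I_M$, so the two sets contain the same cardinal number of pairs. Let $g$ agree with $f$ outside $I_L$, and let it be a bijection $I_L \to I_M$ preserving $\perp$ on $I_L$. An isolated element is comparable only with $0$, $1$ and itself. Hence $g$ is still an order isomorphism, and it preserves $\perp$ everywhere.

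\item Construct $g$ from $f$ as in part 2. Then $f = g \circ \sigma$, where $\sigma$ permutes $I_L$ and fixes all other elements. The isomorphism $g$ carries the system of $L$ onto that of $M$, so it induces an isomorphism $\HH(L) \to \HH(M)$ compatible with $\delta$. It remains to treat $\sigma$.

If a context contains an isolated element $u$, then $u$ and $u^{\perp}$ are atoms of it, so it equals $B_u$. Thus $B_u$ is comparable with no other context. Consequently $\HH(L)$ is the product of two lattices: the families over the remaining contexts, and the power set of $\{ p_u \mid u \in I_L \}$. Letting $\sigma$ act on the second factor gives an automorphism $\Psi$ with $\Psi(p_u) = p_{\sigma(u)}$ for all $u \in \Lo$. By part 1 of Proposition \ref{prop-regular}, $\Psi(R(A)) = R(\sigma(A))$. Since $\sigma(U(x)) = U(\sigma(x))$, we conclude that $\Psi(\delta(x)) = \delta(\sigma(x))$. \qedhere
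\end{enumerate}
\end{proof}

D\"oring \cite{Doring12} showed that isomorphisms of spectral presheaves of von Neumann algebras without a summand of type $I_2$ correspond to Jordan $*$-isomorphisms. Theorem \ref{thm-iso} gives the same conclusion from the lattices of clopen subobjects alone.

\begin{corollary}
Let $\mathcal{N}$ and $\mathcal{M}$ be von Neumann algebras other than $\mathbb{C}$, and suppose that $\mathcal{N}$ has no summand of type $I_2$. The order isomorphisms $\Phi$ between the lattices of clopen subobjects of their spectral presheaves correspond bijectively to the Jordan $*$-isomorphisms $j : \mathcal{N} \to \mathcal{M}$. The correspondence is given by $\Phi(\delta(P)) = \delta(j(P))$ for all projections $P \in \mathcal{N}$.
\end{corollary}

\begin{proof}
The contexts of the projection lattice are exactly the projection lattices of the nontrivial unital abelian von Neumann subalgebras \cite[Section 3]{HH}. So Theorem \ref{thm-iso} applies to the system of all contexts.

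If $P \in \mathcal{N}$ is isolated, then $P$ and $1-P$ are minimal projections, so $\mathcal{N}$ is isomorphic to $\mathbb{C}^2$ or $M_2(\mathbb{C})$. The second case is excluded. In the first, every order isomorphism of projection lattices preserves $\perp$. Hence the maps $\Phi$ correspond to the order isomorphisms of projection lattices that preserve $\perp$. Dye's theorem \cite{Dye} states that, when $\mathcal{N}$ has no summand of type $I_2$, each of these extends uniquely to a Jordan $*$-isomorphism. Conversely, every Jordan $*$-isomorphism restricts to such a map.
\end{proof}

Two examples show that the restrictions in these theorems are needed. First, let $L$ be the six-element orthomodular lattice $MO_2$, in which all four elements of $\Lo$ are isolated. Then $\HH(L)$ is the Boolean algebra $2^4$. Its automorphisms permute the four elements of $\delta(\Lo)$ arbitrarily, so their orthocomplements are not definable. Second, the hexagon, which is an ortholattice but is not orthomodular, also has just two contexts, each with four elements. It therefore gives the same lattice $2^4$. So part 2 of Theorem \ref{thm-iso} fails for general ortholattices, and in the setting of \cite{EK} some extra structure is indispensable.

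\section{Concluding Remarks}
\label{sec-concluding}

Kitajima's theorem shows that phantom propositions occur whenever $L$ has more than four elements. Theorem \ref{thm-local} says at exactly which arguments each connective produces one, and Theorem \ref{thm-generation} shows that negations, meets and joins produce all of them. The meets and joins required may be infinite when $L$ is infinite. Thus every phantom is a logical compound of daseinised propositions, although we do not claim that this gives it an operational meaning.

Phantoms produced by $\wedge$ and $\neg$ occur for classical systems too, as Kitajima emphasised. Those of the form $\coneg\delta(x)$ are different. For a standard system they occur exactly when $x$ is incompatible with some other proposition. By Corollary \ref{cor-boolean} and Theorem \ref{thm-definable}, one first-order sentence about $\HH(L)$ therefore separates the Boolean lattices $L$ from the non-Boolean ones.

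Finally, the boundary between phantoms and daseinised propositions is fixed by the entailment order itself. No isomorphism can move a phantom into the image of daseinisation. For orthomodular lattices and a given standard choice of contexts, this also answers the question of Engel and Kostecki on how much of the spectral presheaf its algebra captures. The underlying lattice already determines $L$, and hence the whole presheaf, up to isomorphism.

\end{document}
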